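\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}

\title{Hidden convexity and global convergence in the radial Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Calder\'on problem is usually solved by running a descent method on a regularized least squares objective, with no guarantee that a global minimizer is reached. We prove such a guarantee for radial conductivities with known boundary value, in dimensions two and three. When the penalty is the Dirichlet energy of the log-conductivity, the objective has exactly one critical point, whatever the data, the number of measurements and the regularization parameter. Gradient descent converges to it linearly from every initial guess, and the critical point remains unique for piecewise constant conductivities on any fine enough partition into annuli. In dimension two, we also show that the projected Landweber iteration is a globally convergent regularization method, which needs $\delta^{-2-o(1)}$ steps at noise level $\delta$. All these results come from a change of unknown which makes the measurements affine and the Dirichlet energy convex.
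\end{abstract}

\section{Introduction}
\subsection{Least squares for the Calder\'on problem}
In electrical impedance tomography, currents are injected through the boundary of a body $\Omega$, and the resulting voltages are used to image its conductivity $\gamma$. In the model of \citet{calderon}, a current $g$ generates the potential $u$ which solves
\begin{equation*}
\begin{cases}\mathrm{div}(\gamma\nabla u)=0&\text{in }\Omega,\\ \gamma\partial_\nu u=g&\text{on }\partial\Omega,\end{cases}
\end{equation*}
and the data $y$ are noisy measurements of the Neumann-to-Dirichlet map $\Lambda(\gamma):g\mapsto u|_{\partial\Omega}$. A standard way to estimate $\gamma$ is to minimize a Tikhonov functional such as
\begin{equation}\label{eq_intro}
\frac12\|\Lambda(\gamma)-y\|^2+\frac{\alpha}{2}\int_\Omega|\nabla\log\gamma|^2 .
\end{equation}
Another is to run gradient descent on the first term alone and to stop early, which is the Landweber iteration. In both cases the objective is nonconvex. Regularization theory describes global minimizers, or iterations started near the solution, whereas an algorithm started elsewhere can only be expected to find a critical point.

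\citet{appw} examined this gap for piecewise constant radial conductivities. For exact data and no regularization, they proved that there is no spurious critical point when there are two unknowns, and gave a conditional result for more unknowns. They left the landscape of the noisy regularized problem as an open question, and pointed to the difficulty of proving global convergence of the Landweber iteration.

In this work, we determine the landscape of \eqref{eq_intro} on the whole infinite-dimensional space of radial conductivities, for arbitrary data. We also prove that the Landweber iteration, projected on an a priori bound, converges from any initial guess.

\subsection{Previous works}
\paragraph{Identifiability and stability.} The map $\Lambda(\gamma)$ determines $\gamma$ under mild assumptions \citep{su,nachman,ap}, and in particular when $\Omega$ is a disk and $\log\gamma\in H^1_0(\Omega)$ \citep{nrt}. Stability is in general only logarithmic \citep{mandache}. Finite-dimensional unknowns can be identified from finitely many measurements, see \citet{apss} for a recent result.

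\paragraph{Iterative methods.} The classical analysis of the Landweber iteration is local and requires the tangential cone condition \citep{hns,ehn}. For the Calder\'on problem, this condition and its substitutes were studied by \citet{lr}, \citet{kindermann} and \citet{kaltenbacher}. These results apply near the solution or under additional structural assumptions.

\paragraph{Convex formulations.} Global convergence can be obtained by abandoning least squares for a different problem. Examples are the Carleman weighted functionals of \citet{klz}, the semidefinite program of \citet{harrach} and the lifting of \citet{aps}. In the experiments of \citet{appw}, least squares performed better than the semidefinite program. Here we keep the least squares objective and the usual algorithms, and convexity only enters the proofs.

\paragraph{Radial and layered conductivities.} These can be reconstructed by layer stripping \citep{sylvester}, or through the Born approximation, on which the data depend linearly \citep{dmmn24,dmmn25}. \citet{parker} exploited a linear representation of the data in resistivity sounding. The penalty in \eqref{eq_intro} is the analog of the roughness used in Occam's inversion \citep{occam}.

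Our main tool is the theory of accelerants of \citet{krein}, surveyed by \citet{denisov}. In dimension two, the formula that we use for the Dirichlet energy is a continuous version of Szeg\H{o}'s formula, and is related to the nonlinear Plancherel identity of \citet{swg}. The convexity of Szeg\H{o}'s entropy underlies maximum entropy interpolation \citep{bgl}. To our knowledge, these ideas have not been applied to the landscape of \eqref{eq_intro}.

\subsection{Contributions}
We consider radial conductivities equal to $1$ on the boundary of the unit ball of $\RR^d$, $d\in\{2,3\}$. We first prove that any two smooth ones are joined by a path along which all the measurements are affine and the Dirichlet energy of $\log\gamma$ is convex (Theorem~\ref{thm_path}). We draw four consequences.
\begin{itemize}
\item For any number of measurements, any data and any $\alpha>0$, the objective \eqref{eq_intro} has a unique critical point, which is a nondegenerate global minimizer (Theorem~\ref{thm_landscape}). Nothing is assumed on the noise or on the contrast.
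\item The same holds for piecewise constant conductivities, once the annuli are thin enough (Theorem~\ref{thm_pc}).
\item Gradient descent converges linearly from every initial guess (Theorem~\ref{thm_gd}).
\item If $d=2$, the projected Landweber iteration minimizes the misfit at the rate $n^{-1+o(1)}$ from every admissible initial guess, uniformly in the number of measurements (Theorem~\ref{thm_landweber}). With complete data and the discrepancy principle, it recovers the true conductivity as the noise vanishes (Corollary~\ref{cor_reg}).
\end{itemize}
We are not aware of earlier global guarantees for these methods on an infinite-dimensional class of conductivities. Radial symmetry is essential: we show that spurious critical points can appear without it.

\paragraph{Plan of the paper.} Section~\ref{sec_setting} introduces the forward map, and Section~\ref{sec_convex} establishes the hidden convexity. Section~\ref{sec_landscape} deals with critical points and Section~\ref{sec_algo} with algorithms. Section~\ref{sec_conclusion} lists some open questions.

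\section{Radial conductivities}\label{sec_setting}
\subsection{Setting}
Let $\Omega$ be the unit ball of $\RR^d$, with $d\in\{2,3\}$, and let $\beta=d-2$. We describe a radial conductivity by $v=\log\gamma$, seen as a function of the depth $t=-\log r\in[0,\infty)$. The unknown belongs to the Hilbert space
\[
X=\Big\{v\in H^1_{\rm loc}([0,\infty)):\ v(0)=0,\quad \|v\|^2:=\int_0^\infty e^{-\beta t}v'(t)^2\,dt<\infty\Big\}.
\]
Since $\|v\|^2=|\partial\Omega|^{-1}\int_\Omega|\nabla\log\gamma|^2$, this is the radial subspace of $H^1_0(\Omega)$. The set $X^1=X\cap C^1([0,\infty))$ is dense in $X$. We write $B_M=\{v\in X:\|v\|\le M\}$. Gradients and projections are taken in $X$.

We also use the Banach space $Y$ of measurable functions with $\|v\|_Y:=\operatorname{ess\,sup}_t e^{-3t/5}|v(t)|<\infty$, which contains the piecewise constant profiles. For $v\in X$, the Cauchy--Schwarz inequality gives
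\begin{equation}\label{eq_holder}
|v(t)-v(t')|\le\|v\|\sqrt{t-t'}\,e^{\beta t/2},\qquad 0\le t'\le t .
\end{equation}
Hence, with $\varepsilon_T=\sup_{t\ge T}\sqrt t\,e^{-t/10}$, which tends to $0$ as $T\to\infty$,
\begin{equation}\label{eq_ehrling}
\|v\|_Y^2\le T\|v'\|_{L^2(0,T)}^2+\varepsilon_T^2\|v\|^2 .
\end{equation}
By \eqref{eq_holder} and the Arzel\`a--Ascoli theorem, the embedding $X\subset Y$ is compact.

Let $c(t)=e^{v(t)-\beta t}$ and $k_j=\sqrt{j(j+\beta)}$. The product of $u(t)$ with a spherical harmonic of degree $j\ge1$ solves the conductivity equation if and only if $(cu')'=k^2cu$ with $k=k_j$. With $w=-cu'/k$, this reads
\begin{equation}\label{eq_system}
u'=-kw/c,\qquad w'=-kcu .
\end{equation}
The boundary voltage is $u(0)$, the boundary current is $kw(0)$, and the energy is $k^2\int_0^\infty(w^2/c+cu^2)$.

\begin{lemma}\label{lem_weyl}
Let $v$ be locally bounded and $k>0$. There is a unique real number $z=z_k(v)$ such that the solution of \eqref{eq_system} with $(u,w)(0)=(z,1)$ satisfies $uw\ge0$ on $[0,\infty)$. This solution is positive and spans the space of solutions with finite energy. If $(u^T,w^T)$ is the solution equal to $(1,1)$ at $t=T$, then $u^T(0)/w^T(0)\to z$ as $T\to\infty$.
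\end{lemma}
\begin{proof}
For a nonzero solution, $(uw)'=-k(w^2/c+cu^2)<0$. So if $uw\ge 0$ on $[0,\infty)$, then $uw>0$ and the energy is finite. The Wronskian $u_1w_2-u_2w_1$ of two solutions with finite energy is constant and integrable, hence zero. This gives uniqueness. Finally, $u^Tw^T>0$ on $[0,T]$, so every limit point of the unit vectors in the direction of $(u^T,w^T)(0)$ generates a nonzero solution with $uw\ge0$. This gives existence and the limit.
\end{proof}

\paragraph{Forward map.} The eigenvalue of the Neumann-to-Dirichlet map on the spherical harmonics of degree $j$ is therefore $\lambda_j(v)=z_{k_j}(v)/k_j$, and $\lambda_j(0)=1/j$. Given a number of measurements $m\in\{1,2,\dots,\infty\}$, we set
\[
\Lambda(v)=(\lambda_j(v))_{j=1}^m,\qquad G(v)=\tfrac12\|\Lambda(v)-y\|_2^2 ,
\]
where $y\in\RR^m$ (or $y\in\ell^2$ if $m=\infty$) is arbitrary. For $d=2$ and $m<\infty$, these are the measurements of \citet{appw}. We denote by $(u_j,w_j)$ the solution of Lemma~\ref{lem_weyl} with $k=k_j$.

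\subsection{Regularity of the forward map}
\begin{proposition}\label{prop_smooth}
For $k\ge1$, the function $F_k=\log z_k$ is nonincreasing and of class $C^2$ on $Y$. Its first two derivatives are bounded by an absolute constant. Consequently, $\Lambda$ is of class $C^2$ on $Y$, and $\Lambda$, $D\Lambda$, $D^2\Lambda$ are bounded on bounded sets, uniformly in $m$. Moreover,
\begin{equation}\label{eq_derivative}
D\lambda_j(v)b=-\frac1{k_j}\int_0^\infty b'\,u_jw_j\,dt\qquad\text{for all }b\in X .
\end{equation}
\end{proposition}
\begin{proof}
Let $\varphi=\log(u^T/w^T)$ on $[0,T]$, and $\psi=\varphi+\log c$. Then $\varphi'=2k\sinh\psi$ and $\varphi(T)=0$. The number $F^T(v)=\varphi(0)$ depends smoothly on $v\in L^\infty(0,T)$. Let $\Theta(t)=2k\int_0^t\cosh\psi$, so that $\Theta'\ge2$ and $e^{-\Theta}=u^Tw^T/(u^Tw^T)(0)$. The first three derivatives $\varphi_i$ of $\varphi$ in a direction $b$ solve $\varphi_i'=\Theta'(\varphi_i+g_i)$ and $\varphi_i(T)=0$, where
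\[
g_1=b,\qquad g_2=(\varphi_1+b)^2\tanh\psi,\qquad g_3=3(\varphi_1+b)\varphi_2\tanh\psi+(\varphi_1+b)^3 .
\]
Thus
\begin{equation}\label{eq_average}
\varphi_i(t)=-\int_t^Tg_i(s)\,\Theta'(s)e^{\Theta(t)-\Theta(s)}\,ds .
\end{equation}
If $|g_i(s)|\le e^{\nu s}$ with $0\le\nu\le9/5$, an integration by parts gives
\[
|\varphi_i(t)|\le e^{\nu t}+\nu\int_t^\infty e^{\nu s}e^{-2(s-t)}ds\le10\,e^{\nu t}.
\]
Successively, we get $|\varphi_i(t)|\le Ce^{3it/5}\|b\|_Y^i$ for $i=1,2,3$. So the first three derivatives of $F^T$ on $Y$ are bounded independently of $T$, $k$ and $v$.

By Lemma~\ref{lem_weyl}, $F^T\to F_k$ pointwise. Since $DF^T$ and $D^2F^T$ are approximated by difference quotients uniformly in $T$, they converge in each direction, and Taylor's inequalities pass to the limit. Hence $F_k$ is $C^2$, with the same bounds and a Lipschitz second derivative. It is nonincreasing by \eqref{eq_average}. The claims on $\Lambda$ follow from $\lambda_j(v)=j^{-1}\exp(F_{k_j}(v)-F_{k_j}(0))$. Finally, for $b\in X$, \eqref{eq_average} gives $DF^T(v)b=b(T)e^{-\Theta(T)}-\int_0^Tb'e^{-\Theta}$. As $e^{-\Theta}\le e^{-2t}$, dominated convergence yields \eqref{eq_derivative}.
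\end{proof}

\section{Hidden convexity}\label{sec_convex}
In this section, we replace $v$ by a new unknown $H$, and we show that straight lines in $H$ give the paths announced above.

\subsection{Accelerants}
Let $H$ be a real, even and continuous function on $\RR$. For $x>0$, we define two operators on $L^2(0,x)$ by
\[
(K_xf)(p)=f(p)+\int_0^xH(p-q)f(q)\,dq,\qquad (J_xf)(p)=f(x-p).
\]
They commute. We call $H$ an \emph{accelerant} if every $K_x$ is positive definite. Accelerants form a convex set. Given an accelerant, we set
\[
\Gamma_x=K_x^{-1}H,\qquad A(x)=\Gamma_x(x),\qquad (Uf)(x)=f(x)-\int_0^x\Gamma_x(x-p)f(p)\,dp ,
\]
and we call $A$ the \emph{coefficient} of $H$. The next lemma is due to \citet{krein}. We include its short proof.

\begin{lemma}\label{lem_krein}
The map $H\mapsto A$ is a bijection from the set of accelerants onto $C([0,\infty))$. We have
\begin{equation}\label{eq_goursat}
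\partial_x\Gamma_x(p)=-A(x)\Gamma_x(x-p),\qquad\Gamma_p(p)=A(p),\qquad 0\le p\le x .
\end{equation}
Moreover, $UH=A$, and $K_\ell^{-1}=U^*U$ on $L^2(0,\ell)$ for every $\ell>0$.
\end{lemma}
\begin{proof}
Let $H$ be an accelerant. As the solution of a Fredholm equation with continuous kernel, $\Gamma_x(p)$ is jointly continuous and $C^1$ in $x$ \citep[Section 2]{denisov}. Differentiating $K_x\Gamma_x=H$ gives $K_x\partial_x\Gamma_x=-A(x)J_xH$, and \eqref{eq_goursat} follows. The identity $K_x\Gamma_x=H$ at $p=x$ reads $UH=A$. Now \eqref{eq_goursat} is a Volterra equation for $\Gamma$ given $A$, and $UH=A$ is a Volterra equation for $H$ given $\Gamma$. Each has a unique continuous solution, so $A$ determines $H$.

Conversely, given $A\in C([0,\infty))$, define $\Gamma$ and $H$ by these two equations, and let $e_x=K_x\Gamma_x-H$. Then $e_x(x)=0$ and $\partial_xe_x(p)=-A(x)e_x(x-p)$, so $e=0$ by Gronwall's lemma. The kernel of $UK_\ell-I$ at a point $(x,p)$ with $p<x$ is $-e_x(x-p)=0$. Hence $UK_\ell-I$ is an upper triangular integral operator, as is $U^*-I$. So $UK_\ell U^*-I$ is both upper triangular and symmetric, and it vanishes. Since $U$ is invertible, $K_\ell$ is positive definite and $K_\ell^{-1}=U^*U$.
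\end{proof}

To a function $v\in C^1([0,\infty))$ with $v(0)=0$, we associate the accelerant with coefficient
\begin{equation}\label{eq_A}
A(x)=\tfrac14\big(\beta-v'(x/2)\big)=-\tfrac14(\log c)'(x/2).
\end{equation}
This correspondence is one-to-one and onto. We let $E(x)=\int_0^xA^2$ and $Q_x(f)=\langle f,K_x^{-1}f\rangle_{L^2(0,x)}$. By Lemma~\ref{lem_krein}, $Q_x(f)=\int_0^x(Uf)^2$. The source of all convexity below is the formula
\begin{equation}\label{eq_sup}
Q_x(f)=\sup_{\phi\in L^2(0,x)}\ 2\langle f,\phi\rangle-\langle\phi,K_x\phi\rangle ,
\end{equation}
which shows that $Q_x(f)$ is jointly convex in $(H,f)$.

\subsection{The penalty and the measurements}
We now express the penalty and the measurements through $Q_x$. Identity (ii) below is what allows us to treat $d=3$. Identity (iii) is a form of Potapov's fundamental matrix inequality from interpolation theory.

\begin{lemma}\label{lem_formulas}
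Let $H$ be the accelerant of $v$, and let $x>0$.
\begin{itemize}
\item[(i)] $E(x)=Q_x(H)$.
\item[(ii)] $E(x)-A(x)=\frac12Q_x(H+J_xH)-H(x)$.
\item[(iii)] Let $k>0$, $z\in\RR$, and let $(u,w)$ solve \eqref{eq_system} with $(u,w)(0)=(z,1)$. Then
\[
e^{-kx}(uw)(x/2)=z-2k\,Q_x(g),\qquad\text{where}\quad g(p)=\frac{z+1}2e^{-kp}+\int_0^pe^{-k(p-q)}H(q)\,dq .
\]
\end{itemize}
In particular, $E(x)$ and $E(x)-A(x)$ are convex in $H$, and $(uw)(x/2)$ is concave in $(H,z)$.
\end{lemma}
\begin{proof}
Identity (i) follows from $UH=A$. Since $J_x$ commutes with $K_x$,
\[
Q_x(H+J_xH)=2E(x)+2\langle J_xH,\Gamma_x\rangle=2E(x)+2\big(H(x)-A(x)\big),
\]
which is (ii). For (iii), set
\[
P(x)=(Ug)(x)=g(x)-\int_0^x\Gamma_x(q)g(x-q)\,dq,\qquad S(x)=g(0)-1-\int_0^x\Gamma_x(q)g(q)\,dq .
\]
Using \eqref{eq_goursat}, $g'=-kg+H$ and $UH=A$, we find
\[
P'=Ug'-A\,(S+1)=-kP-AS,\qquad S'=-AP,
\]
with $P(0)=(z+1)/2$ and $S(0)=(z-1)/2$. By \eqref{eq_A}, the functions $\tilde u(t)=e^{kt}(P+S)(2t)$ and $\tilde w(t)=e^{kt}(P-S)(2t)$ solve
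\[
\tilde u'=-k\tilde w+\tfrac12(\log c)'\tilde u,\qquad\tilde w'=-k\tilde u-\tfrac12(\log c)'\tilde w,\qquad(\tilde u,\tilde w)(0)=(z,1).
\]
So do $\sqrt c\,u$ and $w/\sqrt c$. Hence $e^{-kx}(uw)(x/2)=(P^2-S^2)(x)$. As $(P^2-S^2)'=-2kP^2$, this equals $z-2k\int_0^xP^2$, which is (iii). The last claim follows from \eqref{eq_sup}, because $g$ is affine in $(H,z)$.
\end{proof}

\subsection{Quantitative estimates}
The next lemma controls the speed of the paths. For Theorem~\ref{thm_landweber}, it is important that the bound in (ii) is subexponential in $\ell$.

\begin{lemma}\label{lem_bounds}
Let $\ell\ge1$.
\begin{itemize}
\item[(i)] Let $H_0,H_1$ be accelerants, and let $N\ge1$ be such that both satisfy $K_\ell\ge N^{-1}I$ and $\|H_i\|_{L^2(0,\ell)}\le N$. Then the coefficient $A_s$ of $H_s=(1-s)H_0+sH_1$ satisfies $\|A_s-A_0\|_{L^2(0,\ell)}\le10N^5\ell s$ for $s\in[0,1]$.
\item[(ii)] If $E(\ell)\le M^2$, then $K_\ell\ge e^{-4M\sqrt\ell}I$ and $\|H\|_{L^2(0,\ell)}\le Me^{2M\sqrt\ell}$.
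\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $x\le\ell$ and $h=H_1-H_0$. The assumed bounds hold for every $H_s$, so $\|\Gamma_{s,x}\|_{L^2}\le N^2$. Let $\mathcal H$ be the operator with kernel $h(p-q)$ on $L^2(0,x)$. Its norm is at most $2\|h\|_{L^1(0,\ell)}\le4N\sqrt\ell$. From $K_{s,x}(\Gamma_{s,x}-\Gamma_{0,x})=s(h-\mathcal H\Gamma_{0,x})$, we get $\|\Gamma_{s,x}-\Gamma_{0,x}\|_{L^2}\le6N^4\sqrt\ell\,s$. Since $A_s(x)=H_s(x)-\langle J_xH_s,\Gamma_{s,x}\rangle$, it follows that
\[
|A_s(x)-A_0(x)|\le s\big(|h(x)|+2N^3+6N^5\sqrt\ell\big),
\]
which gives the result.

(ii) Let $\mu=M\sqrt\ell$, so that $\int_0^\ell|A|\le\mu$. By \eqref{eq_goursat}, $\partial_x\|\Gamma_x\|_{L^2}^2\le A^2+2|A|\,\|\Gamma_x\|_{L^2}^2$, and so $\|\Gamma_x\|_{L^2}\le Me^{\mu}$. Bounding $I-U$ by its Hilbert--Schmidt norm gives $\|U\|\le1+\mu e^\mu\le e^{2\mu}$ on $L^2(0,\ell)$. Hence $K_\ell\ge e^{-4\mu}I$.

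To bound $K_\ell$ from above, we use the accelerant $\hat H$ with coefficient $-A$, and its associated objects $\hat\Gamma$ and $\hat K_\ell$. Let
\[
D_x(p)=\Gamma_x(p)-2H(p)+2\int_0^pH(p-q)\Gamma_x(q)\,dq=-\Gamma_x(p)-2\int_p^xH(q-p)\Gamma_x(q)\,dq ,
\]
where the second equality is $K_x\Gamma_x=H$. Differentiating the first expression and comparing with the second gives $\partial_xD_x(p)=A(x)D_x(x-p)$. Also $D_x(x)=-A(x)$. So $D=\hat\Gamma$ by uniqueness in \eqref{eq_goursat}. In terms of causal convolutions on $[0,\ell]$, with unit $\delta_0$, this means
\[
(\delta_0+2H)*(\delta_0-\Gamma_\ell)=\delta_0-\hat\Gamma_\ell .
\]
The same holds with the roles of $H$ and $\hat H$ exchanged, and $\delta_0-\Gamma_\ell$ is invertible. Therefore the operators $W$ and $\hat W$ of causal convolution by $\delta_0+2H$ and $\delta_0+2\hat H$ satisfy $\hat WW=I$. Their symmetric parts are $K_\ell$ and $\hat K_\ell$, and $\hat K_\ell\ge e^{-4\mu}I$ by the first step. Thus
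\[
e^{-4\mu}\|Wf\|^2_{L^2}\le\langle Wf,\hat WWf\rangle=\langle Wf,f\rangle .
\]
This gives $\|W\|\le e^{4\mu}$, hence $K_\ell\le e^{4\mu}I$. Finally, $\|H\|_{L^2(0,\ell)}^2\le e^{4\mu}Q_\ell(H)\le e^{4\mu}M^2$.
\end{proof}

\subsection{Interpolation of conductivities}
\begin{theorem}\label{thm_path}
For all $v_0,v_1\in X^1$, there is a path $(v_s)_{0\le s\le1}$ in $X^1$ from $v_0$ to $v_1$ such that:
\begin{itemize}
\item[(i)] $\lambda_j(v_s)=(1-s)\lambda_j(v_0)+s\lambda_j(v_1)$ for every $j\ge1$;
\item[(ii)] $s\mapsto\|v_s\|^2$ is convex;
\item[(iii)] for every $T\ge1$, there is $C_T$ such that $\|v_s'-v_0'\|_{L^2(0,T)}\le C_Ts$ for all $s$.
\end{itemize}
If $d=2$, then $s\mapsto\|v_s'\|^2_{L^2(0,T)}$ is convex for every $T$. If in addition $v_0,v_1\in B_M$, we can take $C_T=e^{C\sqrt T}$, where $C$ depends only on $M$.
\end{theorem}
\begin{proof}
Let $H_0$ and $H_1$ be the accelerants of $v_0$ and $v_1$, and let $v_s$ be the $C^1$ function whose accelerant is $(1-s)H_0+sH_1$.

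Fix $k>0$, and let $z_s=(1-s)z_k(v_0)+sz_k(v_1)$. Consider the solution of \eqref{eq_system} for $v_s$ with initial value $(z_s,1)$. By Lemma~\ref{lem_formulas}, the value of $uw$ at any given point is concave in $s$. It is nonnegative for $s=0$ and $s=1$, hence for all $s$. By Lemma~\ref{lem_weyl}, $z_s=z_k(v_s)$. This proves (i).

If $d=2$, then $\|v'\|_{L^2(0,T)}^2=8E(2T)$ by \eqref{eq_A}. This is convex along the path, and we let $T\to\infty$. If $d=3$, then $v\in X$ if and only if $\int_0^\infty e^{-x/2}A^2=\frac12\int_0^\infty e^{-x/2}E$ is finite. As $E(x)$ is convex along the path, we get $v_s\in X$. Moreover, for $v\in X^1$,
\[
\|v\|^2=\frac12\int_0^\infty e^{-x/2}(4A-1)^2\,dx=1+4\int_0^\infty e^{-x/2}\big(E(x)-A(x)\big)\,dx ,
\]
which is convex along the path by Lemma~\ref{lem_formulas}. This proves (ii).

Property (iii) follows from Lemma~\ref{lem_bounds}(i) with $\ell=2T$. If $d=2$ and $v_0,v_1\in B_M$, then $E\le M^2$ at both endpoints. Lemma~\ref{lem_bounds}(ii) then allows us to take $N=(1+M)e^{4M\sqrt{2T}}$.
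\end{proof}

\section{Absence of bad critical points}\label{sec_landscape}
In this section, $m$ is finite, $\alpha>0$ and $y\in\RR^m$. We study the objective
\[
f(v)=\frac12\|\Lambda(v)-y\|_2^2+\frac\alpha2\|v\|^2,\qquad v\in X .
\]

\subsection{The regularized objective}
We begin with a linear data term. The difficulty is that the paths of Theorem~\ref{thm_path} are only known to be Lipschitz away from the origin of $\Omega$. Near the origin, we use the fact that the penalty dominates the nonlinearity of $\Lambda$.

\begin{proposition}\label{prop_lagrangian}
Let $\eta\in\RR^m$ and $L_\eta(v)=\langle\eta,\Lambda(v)\rangle+\frac\alpha2\|v\|^2$. Every critical point of $L_\eta$ in $X$ belongs to $X^1$ and is a global minimizer.
\end{proposition}
\begin{proof}
By \eqref{eq_derivative}, a critical point $v_0$ satisfies
\begin{equation}\label{eq_EL}
\alpha e^{-\beta t}v_0'=\sum_{j=1}^m\frac{\eta_j}{k_j}u_jw_j ,
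\end{equation}
so $v_0\in X^1$. Let $v_1\in X^1$, and let $(v_s)$ be given by Theorem~\ref{thm_path}. This path is bounded in $X$, and
\[
L_\eta(v_s)-L_\eta(v_0)\le s\big(L_\eta(v_1)-L_\eta(v_0)\big).
\]
On the other hand, $DL_\eta(v_0)=0$. Taylor's formula, Proposition~\ref{prop_smooth} and \eqref{eq_ehrling} give a constant $C$ such that, for all $s\in[0,1]$ and $T\ge1$,
\[
L_\eta(v_s)-L_\eta(v_0)\ge\frac\alpha2\|v_s-v_0\|^2-C\|v_s-v_0\|_Y^2\ge\Big(\frac\alpha2-C\varepsilon_T^2\Big)\|v_s-v_0\|^2-CTC_T^2s^2 .
\]
We fix $T$ such that $C\varepsilon_T^2\le\alpha/2$, divide by $s$ and let $s\to0$. This gives $L_\eta(v_1)\ge L_\eta(v_0)$, and we conclude by density of $X^1$.
\end{proof}

\begin{theorem}\label{thm_landscape}
For every $d\in\{2,3\}$, $m<\infty$, $y\in\RR^m$ and $\alpha>0$, the objective $f$ has a unique critical point $v^*$ in $X$. It is the global minimizer of $f$, and there is $\kappa>0$ such that $D^2f(v^*)[b,b]\ge\kappa\|b\|^2$ for all $b\in X$.
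\end{theorem}
\begin{proof}
Since $X\subset Y$ is compact, $f$ is weakly lower semicontinuous. It is also coercive, so it has a minimizer.

Let $v_0$ be any critical point, and let $\eta=\Lambda(v_0)-y$. For every $v\in X$,
\begin{equation}\label{eq_split}
f(v)-f(v_0)=L_\eta(v)-L_\eta(v_0)+\tfrac12\|\Lambda(v)-\Lambda(v_0)\|_2^2 .
\end{equation}
Hence $v_0$ is a critical point of $L_\eta$, and it minimizes $L_\eta$ by Proposition~\ref{prop_lagrangian}. By \eqref{eq_split}, $v_0$ minimizes $f$, and every other minimizer $v_1$ satisfies $\Lambda(v_1)=\Lambda(v_0)$. Then $v_0$ and $v_1$ solve \eqref{eq_EL} with the same $\eta$. So in both cases, $(v,(u_j,w_j)_{j\le m})$ solves the Cauchy problem
\begin{equation}\label{eq_cauchy}
\begin{gathered}
v'=\frac{e^{\beta t}}\alpha\sum_{j=1}^m\frac{\eta_j}{k_j}u_jw_j,\qquad u_j'=-k_je^{\beta t-v}w_j,\qquad w_j'=-k_je^{v-\beta t}u_j,\\
v(0)=0,\qquad u_j(0)=k_j\lambda_j(v_0),\qquad w_j(0)=1 .
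\end{gathered}
\end{equation}
By uniqueness for ordinary differential equations, $v_1=v_0=:v^*$.

The Hessian of $f$ at $v^*$ is nonnegative, and it is a compact perturbation of $\alpha I$. It remains to show that its kernel is trivial. Let $D^2f(v^*)[b,b]=0$. By \eqref{eq_split} and $D^2L_\eta(v^*)\ge0$, we have $D\Lambda(v^*)b=0$ and $D^2L_\eta(v^*)[b,\cdot]=0$. Let $(\dot u_j,\dot w_j)$ be the derivative of $(u_j,w_j)$ in the direction $b$. We differentiate \eqref{eq_derivative}, using test functions whose derivative has compact support. This shows that $(b,(\dot u_j,\dot w_j)_{j\le m})$ solves the linearization of the differential system in \eqref{eq_cauchy}. Its initial value is zero because $D\Lambda(v^*)b=0$. Hence $b=0$.
\end{proof}

\subsection{Piecewise constant conductivities}
We now turn to the model of \citet{appw}. Given radii $0=r_n<\dots<r_0=1$, the conductivity $\gamma_\sigma$ equals $\sigma_i>0$ for $r_i<r<r_{i-1}$. We fix $\sigma_1=1$ and discretize $f$ as
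\[
f_h(\sigma)=\frac12\|\Lambda(\log\gamma_\sigma)-y\|_2^2+\frac\alpha2\sum_{i=1}^{n-1}\omega_i(\log\sigma_{i+1}-\log\sigma_i)^2,\qquad\frac1{\omega_i}=\int_{r_i}^{r_{i-1}}r^{1-d}\,dr .
\]
The subscript refers to the partition, whose mesh size is $h=\max_i(r_{i-1}-r_i)$.

\begin{theorem}\label{thm_pc}
There is $h_0>0$, depending on $d$, $m$, $y$ and $\alpha$, such that for every partition with $h\le h_0$, the objective $f_h$ has a unique critical point in $\{1\}\times(0,\infty)^{n-1}$. This point is a nondegenerate global minimizer, and the corresponding $\log\gamma_\sigma$ tends to $v^*$ in $Y$ as $h\to0$.
\end{theorem}
\begin{proof}
Let $t_i=-\log r_i$. Let $X_h$ be the space of $v\in X$ such that $e^{-\beta t}v'$ is constant on each $(t_{i-1},t_i)$ and vanishes on $(t_{n-1},\infty)$. For $v\in X$, let $\Pi_hv$ be equal to $v(t_{i-1})$ on $(t_{i-1},t_i)$. In the coordinates $\log\sigma_i=v(t_{i-1})$, we have
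\[
f_h(v)=G(\Pi_hv)+\tfrac\alpha2\|v\|^2,\qquad v\in X_h .
\]
This function is coercive, so it has a minimizer. If $t\le T$ lies in $(t_{i-1},t_i)$, then $t-t_{i-1}\le he^T$. By \eqref{eq_holder}, the norm of $\Pi_h-I:X\to Y$ is thus at most $\max(\sqrt h\,e^T,\varepsilon_T)$ for every $T$, and it tends to $0$ with $h$. The orthogonal projection $P_h$ onto $X_h$ converges strongly to the identity, by approximation with step functions.

We first bound all the critical points uniformly in $h$. If $v$ is one of them, then
\begin{equation}\label{eq_discrete_EL}
\alpha\langle v,b\rangle=-\sum_{j=1}^m\lambda_j(\lambda_j-y_j)\,DF_{k_j}\Pi_hb\qquad\text{for all }b\in X_h,
\end{equation}
where $\lambda_j$ and $DF_{k_j}$ are evaluated at $\Pi_hv$. Take the function $b\in X_h$ with $b'=\max(-v',0)$. Then $\Pi_hb\ge0$, so $0\le-DF_{k_j}\Pi_hb\le C\|b\|$ by Proposition~\ref{prop_smooth}. Since $\lambda_j(\lambda_j-y_j)\ge-y_j^2/4$ and $\langle v,b\rangle=-\|b\|^2$, we obtain $\|b\|\le C\|y\|_2^2/(4\alpha)$. Now $v\ge-b$, so $0<\lambda_j(\Pi_hv)\le\lambda_j(-\Pi_hb)$, which is bounded. Taking $b=v$ in \eqref{eq_discrete_EL} then bounds $\|v\|$.

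Consider critical points $v_h$ along any sequence of partitions with $h\to0$. Up to a subsequence, $v_h\rightharpoonup v$ in $X$, and so $\Pi_hv_h\to v$ in $Y$. The equation $\alpha v_h=-P_h\Pi_h^*DG(\Pi_hv_h)$ shows that $v_h\to v$ strongly in $X$, and that $\alpha v=-\nabla G(v)$. By Theorem~\ref{thm_landscape}, $v=v^*$. Hence, for small $h$, all the critical points of $f_h$ lie in any prescribed ball around $v^*$.

Finally, $D^2G$ is continuous on $Y$. If the ball and $h$ are small enough, we therefore have
\[
D^2G(\Pi_hv)[\Pi_hb,\Pi_hb]+\alpha\|b\|^2\ge\tfrac\kappa2\|b\|^2
\]
for all $v$ in the ball and all $b\in X$. So $f_h$ is strongly convex on the intersection of this ball with $X_h$, and has at most one critical point there.
\end{proof}

\subsection{Discussion on the assumptions}
\paragraph{The data term.} Proposition~\ref{prop_lagrangian} shows that every critical point of $\Phi(\Lambda(v))+\frac\alpha2\|v\|^2$ is a global minimizer, for any convex differentiable $\Phi:\RR^m\to\RR$. Indeed, it suffices to take $\eta=\nabla\Phi(\Lambda(v_0))$. This covers weighted least squares, correlated noise and the Huber loss.

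\paragraph{Layered media.} For a horizontally layered half-space in any dimension, the Fourier modes solve \eqref{eq_system} with $\beta=0$, where $t$ is the depth and $k$ is the wave number. After a rescaling of $t$, the proof of Theorem~\ref{thm_landscape} applies to any finite set of positive wave numbers.

\paragraph{Radial symmetry.} This assumption cannot be dropped. Let $d=2$, and let $\log\gamma$ range over $C_c^\infty(\Omega)$. Suppose that we measure $N_i(\gamma)=\pi^{-1}\langle\Lambda(\gamma)g_i,g_i\rangle$ with $g_1=\cos\theta$ and $g_2=\sin\theta$. At $\gamma=1$, both measurements equal $1$ and have the same differential $b\mapsto-\pi^{-1}\int_\Omega b$. So $\gamma=1$ is a critical point of \eqref{eq_intro} for all data $y=(1+\rho,1-\rho)$. If some $\gamma$ satisfies $N_1(\gamma)\ne N_2(\gamma)$, it has a smaller objective value than $1$ as soon as $\rho(N_1(\gamma)-N_2(\gamma))$ is large. Such a $\gamma$ exists. Indeed, if $P$ is the orthogonal projection of $L^2(\Omega)^2$ onto gradients and $(e_1,e_2)$ is the canonical basis, then
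\[
N_1(1+\epsilon b)-N_2(1+\epsilon b)=\pi^{-1}\epsilon^2\big(\|P(be_1)\|_{L^2}^2-\|P(be_2)\|_{L^2}^2\big)+O(\epsilon^3).
\]
Take $b=\chi\sin(\omega x_1)$ with $\chi\in C_c^\infty(\Omega)$. Up to $O(1/\omega)$, the field $be_1$ is a gradient and $be_2$ is a compactly supported curl. So the bracket tends to $\|\chi\|_{L^2}^2/2$ as $\omega\to\infty$.

\section{Global convergence of reconstruction methods}\label{sec_algo}
The algorithms below act on the log-conductivity and make no use of accelerants. In this section, $n$ denotes the iteration number.

\subsection{Gradient descent}
\begin{theorem}\label{thm_gd}
In the setting of Theorem~\ref{thm_landscape}, let $v^0\in X$ be arbitrary. There is $\tau_0>0$ such that, for every $\tau\in(0,\tau_0]$, the iterates $v^{n+1}=v^n-\tau\nabla f(v^n)$ satisfy $\|v^n-v^*\|\le Cq^n$ for some $C>0$ and $q<1$.
\end{theorem}
\begin{proof}
Choose $M$ such that $\{f\le f(v^0)\}\subset B_M$. Let $1/\tau_0$ be a bound for the norms of $\nabla f$ and $D^2f$ on $B_{M+1}$. By induction, the iterates stay in $\{f\le f(v^0)\}$, and
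\begin{equation}\label{eq_descent}
f(v^{n+1})\le f(v^n)-\tfrac\tau2\|\nabla f(v^n)\|^2 .
\end{equation}
We claim that $\|\nabla f(v)\|\ge\kappa'\|v-v^*\|$ on $B_M$, for some $\kappa'>0$. Near $v^*$, this follows from nondegeneracy. Moreover, $\nabla f(v)=\alpha v+\nabla G(v)$, and $\nabla G$ maps weakly convergent sequences to strongly convergent ones. So every bounded sequence along which $\nabla f\to0$ has a subsequence converging to a critical point, which must be $v^*$. This proves the claim.

Since $f(v)-f(v^*)\le\|v-v^*\|^2/(2\tau_0)$ on $B_M$, \eqref{eq_descent} shows that $f(v^n)-f(v^*)$ decreases geometrically. So does $\|v^n-v^*\|^2\le2(f(v^n)-f(v^*))/(\tau\kappa'^2)$.
\end{proof}

\subsection{The projected Landweber iteration}
We now take $d=2$, remove the penalty, and allow $m=\infty$. Given an a priori bound $M$, the iteration is
\begin{equation}\label{eq_landweber}
v^{n+1}=\mathrm{Proj}_{B_M}\big(v^n-\tau D\Lambda(v^n)^*(\Lambda(v^n)-y)\big).
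\end{equation}
The projection is simply a rescaling. For a linear inverse problem, the Landweber iteration reduces the misfit at the rate $1/n$ \citep[Chapter 6]{ehn}. We obtain the same rate up to a factor $n^{o(1)}$.

\begin{theorem}\label{thm_landweber}
Let $d=2$ and $M,R>0$. There is $\tau_0=\tau_0(M,R)>0$ such that, for every $\tau\in(0,\tau_0]$, there is $C=C(M,R,\tau)$ with the following property. For every $m\le\infty$, every $y$ with $\|y\|_2\le R$ and every $v^0\in B_M$, the iterates \eqref{eq_landweber} satisfy
\[
G(v^n)-\min_{B_M}G\le\frac{e^{C\sqrt{\log n}}}{n},\qquad n\ge2 .
\]
\end{theorem}
The proof compares one step of the iteration with a short move along a path. This is a standard argument under hidden convexity \citep{fhh}, where the change of variables is usually assumed to have a Lipschitz inverse. We do not have such a bound, and we truncate the path at a suitable depth instead.

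\begin{proof}
All constants below depend only on $M$, $R$ and $\tau$. By Proposition~\ref{prop_smooth}, we can choose $\tau_0$ such that $\|D^2G\|\le1/\tau_0$ on $B_M$. The point $v^{n+1}$ minimizes
\[
b\mapsto G(v^n)+\langle\nabla G(v^n),b-v^n\rangle+\tfrac1{2\tau}\|b-v^n\|^2
\]
over $B_M$, and this function lies between $G(b)$ and $G(b)+\|b-v^n\|^2/\tau$. Hence
\[
G(v^{n+1})\le\bar G(v^n),\qquad\text{where}\quad\bar G(v)=\inf_{b\in B_M}\ G(b)+\|b-v\|^2/\tau .
\]
We claim that, for all $v_0,v_1\in B_M$ and $s\in(0,1/2]$,
\begin{equation}\label{eq_step}
\bar G(v_0)\le(1-s)G(v_0)+sG(v_1)+s^2e^{C\sqrt{\log(1/s)}} .
\end{equation}
By continuity, we may assume that $v_0,v_1\in X^1$. Let $(v_s)$ be the path of Theorem~\ref{thm_path} and $T=4\log(1/s)$. Define $b\in X$ by
\[
b'=v_s'\ \text{ on }(0,T),\qquad b'=(1-s)v_0'\ \text{ on }(T,\infty).
\]
By Theorem~\ref{thm_path},
\[
\|b\|^2\le(1-s)\int_0^Tv_0'^2+s\int_0^Tv_1'^2+(1-s)^2\int_T^\infty v_0'^2\le M^2,\qquad\|b-v_0\|^2\le s^2\big(e^{2C\sqrt T}+M^2\big).
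\]
The function $b-v_s$ vanishes on $[0,T]$, and it is bounded by $2M\sqrt t$ by \eqref{eq_holder}. So $\|b-v_s\|_Y\le CMe^{-T/2}=CMs^2$. As $G$ is Lipschitz on bounded subsets of $Y$ and $\Lambda$ is affine along the path,
\[
G(b)\le G(v_s)+Cs^2\le(1-s)G(v_0)+sG(v_1)+Cs^2 .
\]
This proves \eqref{eq_step}.

We apply \eqref{eq_step} with $v_0=v^i$ and with $v_1$ a minimizer of $G$ on $B_M$, which exists by compactness. The gaps $\Delta_i=G(v^i)-\min_{B_M}G$ then satisfy $\Delta_{i+1}\le(1-s)\Delta_i+s^2e^{C\sqrt{\log(1/s)}}$. Therefore
\[
\Delta_n\le e^{-ns}\Delta_0+se^{C\sqrt{\log(1/s)}} .
\]
Since $\Delta_0\le C$, the choice $s=(\log n)/n$ gives the result.
\end{proof}

To pass from the misfit to the conductivity, we use the following result of \citet[Theorems 1.7 and 1.8]{nrt}. On the disk, if $\log\gamma\in H^1_0(\Omega)$, the Dirichlet problem with data in $H^1(\partial\Omega)$ has a unique solution with $\gamma^{1/2}\nabla u\in H^{1/2}(\Omega)$, and the resulting Dirichlet-to-Neumann map determines $\gamma$. These solutions have finite energy. For radial $\gamma$, the nonzero eigenvalues of this map are thus the $1/\lambda_j$, by Lemma~\ref{lem_weyl}. Hence $\Lambda$ is injective on $X$ when $d=2$ and $m=\infty$.

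\begin{corollary}\label{cor_reg}
Let $d=2$, $m=\infty$, $M>0$ and $\vartheta>1$. For every sufficiently small $\tau>0$, there are a constant $C$ and a function $\omega$ with $\omega(0^+)=0$ such that the following holds. Let $v^\dagger,v^0\in B_M$, $\delta\in(0,1/2]$ and $\|y-\Lambda(v^\dagger)\|_2\le\delta$. Let $n_\delta$ be the first index at which \eqref{eq_landweber} satisfies $\|\Lambda(v^n)-y\|_2\le\vartheta\delta$. Then
\[
n_\delta\le\delta^{-2}e^{C\sqrt{\log(1/\delta)}}\qquad\text{and}\qquad\|v^{n_\delta}-v^\dagger\|_Y\le\omega(\delta).
\]
If $y=\Lambda(v^\dagger)$, then $v^n\to v^\dagger$ in $Y$. In particular, the conductivities converge uniformly away from the origin.
\end{corollary}
\begin{proof}
The norm of $y$ is bounded in terms of $M$, and $\min_{B_M}G\le\delta^2/2$. By Theorem~\ref{thm_landweber}, the stopping criterion holds whenever $n\ge2$ and $n^{-1}e^{C\sqrt{\log n}}\le(\vartheta^2-1)\delta^2/2$. This gives the bound on $n_\delta$. The map $\Lambda$ is continuous and injective on $B_M$, which is compact in $Y$. So its inverse is uniformly continuous on $\Lambda(B_M)$. We conclude from $\|\Lambda(v^{n_\delta})-\Lambda(v^\dagger)\|_2\le(\vartheta+1)\delta$, and from $G(v^n)\to0$ in the case of exact data.
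\end{proof}

\begin{remark}
In Theorem~\ref{thm_landweber}, the boundary value of the conductivity need not be known. Take $\log\gamma=a+v$, with $(a,v)\in[-M,M]\times B_M$, so that the forward map is $e^{-a}\Lambda(v)$. Given $(a_0,v_0)$ and $(a_1,v_1)$, define
\[
e^{-a_s}=(1-s)e^{-a_0}+se^{-a_1},\qquad\tilde s=se^{a_s-a_1}\le\min(1,e^{2M}s).
\]
Then $e^{-a_s}\Lambda(v_{\tilde s})$ is affine in $s$, and $|a_s-a_0|\le Cs$. The proof goes through with the path $(a_s,v_{\tilde s})$, using $\tilde s$ in the definition of $b$.
\end{remark}

\section{Conclusion}\label{sec_conclusion}
For radial conductivities, least squares regularized by the Dirichlet energy is a convex problem written in nonconvex coordinates. Its critical point is unique at every noise level, and standard gradient methods find it without a good initial guess. This supports the view of \citet{appw} that, in the radial problem, the obstacle is ill-posedness rather than nonconvexity.

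Our results rely on the choice of the penalty. They do not cover the $\ell^2$ penalty tested by \citet{appw}, nor unregularized least squares on a fixed partition. It would be useful to have an explicit value for the mesh size $h_0$, and a version of Theorem~\ref{thm_landweber} in dimension three. Without radial symmetry, spurious critical points do occur, and it is natural to ask whether the local minimizers of the regularized objective are still good reconstructions when the noise is small.

\end{document}
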